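\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\title{Rigidity of Self-Similar $k$-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a faithful self-replicating action of a group $G$ on a single-vertex $k$-graph with $n_i$ edges of colour $i$. We show that the obstruction to its pseudo freeness is, after completion and up to finite index, a direct product of groups of rank one. In particular, the action can be weakly branch only if the $n_i$ are powers of one integer. If $G$ is finitely generated, the action is contracting and $\gcd(n_1,\dots,n_k)=1$, then $G$ is virtually abelian and the action is commensurable with a direct product of products of odometers. This determines its KMS simplex. We also prove that a Peano continuum carrying commuting expanding coverings with coprime degrees is an infra-nilmanifold, on which the coverings are affine.
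\end{abstract}

\maketitle

\section{Introduction}

Li and Yang \cite{LY} showed that the KMS states of the C*-algebra $\cO_{G,\Lambda}$ of a self-similar $k$-graph are governed by a periodicity group, provided that the action is pseudo free and satisfies some further natural conditions. Groupoid actions were treated later in \cite{ABRW}. These results leave open what the actions are. For $k=1$ there is a vast supply, including the Grigorchuk group and the iterated monodromy groups \cite{Nek}. For $k\ge2$ the basic example is the product of odometers, which comes from the integers written in several bases at once. In this paper we show that this scarcity reflects a rigidity phenomenon.

Let $\Lambda$ have one vertex and $n_i$ edges of colour $i$, and let $(G,\Lambda)$ be a faithful, self-replicating, contracting action of a finitely generated group. Our main result, Theorem \ref{T:main}, says that \emph{if $\gcd(n_1,\dots,n_k)=1$, then $G$ is virtually abelian and $(G,\Lambda)$ is commensurable with a direct product of products of odometers}. For just infinite $G$, it is enough that the $n_i$ are not all powers of one integer. Nothing is assumed about the factorization rules of $\Lambda$, and pseudo freeness and amenability are part of the conclusion.

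The proof has three ingredients.
(1) Every self-replicating action has a radical $R\trianglelefteq G$, which is trivial exactly when the action is pseudo free. Its closure is virtually a direct product of normal subgroups, each of which sees the degree of a path only through one homomorphism $\bN^k\to\bN$ (Theorem \ref{T:radical}).
(2) For a contracting action, each of these factors contributes a common divisor to the $n_i$, and $G/R$ is virtually nilpotent (Proposition \ref{P:contr}).
(3) The paths of $\Lambda$ produce a tile which is self-affine in $k$ ways. In higher rank, this forces the nilpotent group to be abelian and the expansions to be diagonal (Theorem \ref{T:tile}).

Ingredient (1) needs no finiteness condition on $G$. It yields an analogue of Cobham's theorem \cite{Cob}: \emph{if a self-replicating action is weakly branch, then the $n_i$ are powers of one integer} (Theorem \ref{T:cobham}). We give two further applications. Corollary \ref{C:KMS} computes the KMS simplex of every action covered by the main theorem. Theorem \ref{T:expanding} states that \emph{commuting expanding coverings of a compact, connected, locally connected metrizable space, whose degrees have no common factor, are affine maps of an infra-nilmanifold}. When the $n_i$ have a common factor, we describe $\ol R$ and $G/R$, but we do not determine how they fit together.

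The model for such statements is the Fatou--Julia--Ritt theorem on commuting rational maps \cite{Ritt}. An expanding map of a \emph{manifold} is algebraic by work of Shub, Franks and Gromov \cite{Shub,Gro}, and commuting smooth expanding maps were studied by Spatzier--Yang \cite{SY}. In Theorem \ref{T:expanding} the space may be any Peano continuum, and it is the commutation that makes it a manifold. In dimension zero, restrictions on the degrees of commuting expanding maps were found by Boyle--Fiebig--Fiebig \cite{BFF}. Ingredient (3) is related to Cobham's theorem for subsets of $\bR^s$ under scalar dilations \cite{AB,CLR}; see \cite{CS} for a discrete version in number fields.

Our approach to (1) uses Willis's theory of commuting automorphisms of totally disconnected groups \cite{W04,W25}. The passage from a self-replicating group to such a group is taken from \cite{W20}, where $k=1$. A link between that theory and higher-rank graphs appears in \cite{PRW}, and a different factorization of the compact groups involved is given in \cite{Reid}. The growth argument in (2) is the classical one for expanding maps; see \cite[Section 6.1]{Nek}. In (3), magnifying at a periodic point goes back to Furstenberg \cite{Fur}, and the use of commutators imitates Einsiedler--Katok \cite{EK}.

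Section \ref{S:eg} contains examples showing the role of the hypotheses.

\subsection*{Notation and conventions}
We fix $2\le k<\infty$ and put $\one=e_1+\dots+e_k$. The letters $p,q$ denote elements of $\bN^k$, and $a,b$ elements of $\bZ^k$. We write $n^p=\prod_i n_i^{p_i}$. Integers $n_1,\dots,n_k\ge2$ are called \emph{dependent} if they are all powers of one integer. The \emph{core} of a subgroup in a larger group is the intersection of its conjugates. In a locally compact space, \emph{bounded} means relatively compact. An infinite group is \emph{just infinite} if its nontrivial normal subgroups have finite index.

\section{Preliminaries}

\subsection{Self-similar $k$-graphs}
All our $k$-graphs $\Lambda$ have one vertex and $n_i:=|\Lambda^{e_i}|$ edges of colour $i$, where $2\le n_i<\infty$. Thus $\Lambda$ is a monoid with a degree map $d:\Lambda\to\bN^k$ having unique factorization. A \emph{self-similar action} $(G,\Lambda)$ is a degree-preserving action of $G$ on the set $\Lambda$, together with restrictions $g|_\mu\in G$ satisfying
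\[
g\cdot(\mu\nu)=(g\cdot\mu)(g|_\mu\cdot\nu),\qquad g|_{\mu\nu}=(g|_\mu)|_\nu,\qquad (gh)|_\mu=g|_{h\cdot\mu}\,h|_\mu .
\]
\emph{All actions are assumed to be faithful.} With one vertex, this is the local faithfulness of \cite{LY}. Group elements and paths both act on the infinite path space $\Lambda^\infty$, and as maps of that space $g\mu=(g\cdot\mu)\,g|_\mu$.

\begin{defn}
The action $(G,\Lambda)$ is
\begin{enumerate}
\item \emph{pseudo free} if $g\cdot\mu=\mu$ and $g|_\mu=1$ imply $g=1$;
\item \emph{self-replicating} if $G$ is transitive on each $\Lambda^p$, and $g\mapsto g|_\mu$ maps the stabilizer of each $\mu$ onto $G$;
\item \emph{contracting} if there is a finite set $\mathcal N\subseteq G$ such that, for each $g$, one has $g|_\mu\in\mathcal N$ for all but finitely many $\mu$;
\item \emph{weakly branch} if for each $\mu$ some $g\neq1$ fixes every infinite path outside $\mu\Lambda^\infty$.
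\end{enumerate}
\end{defn}

These are the usual notions when $k=1$. In the \emph{product of odometers} with parameters $n=(n_1,\dots,n_k)$, the set $\Lambda^p$ consists of the maps $x\mapsto n^px+j$ with $0\le j<n^p$, and $G=\bZ$ consists of the translations. The rule $g\mu=(g\cdot\mu)g|_\mu$ defines the action. The \emph{direct product} of actions $(G_j,\Lambda_j)$ is the action of $\prod_jG_j$ on the $k$-graph with $\Lambda^p=\prod_j\Lambda_j^p$.

\begin{defn}\label{D:odo}
We call $(G,\Lambda)$ \emph{odometric} if there are $m\ge1$, commuting paths $t_i\in\Lambda^{me_i}$, a finite index subgroup $\bZ^s\le G$, and integers $n_{ij}\ge2$ with $\prod_{j=1}^s n_{ij}=n_i^m$, such that
\[
(n_{i1}v_1,\dots,n_{is}v_s)\cdot t_i=t_i,\qquad (n_{i1}v_1,\dots,n_{is}v_s)|_{t_i}=v\qquad(v\in\bZ^s).
\]
\end{defn}

These are the relations in the direct product of the $s$ products of odometers with parameters $(n_{1j},\dots,n_{kj})$. So the Zappa--Sz\'ep monoid of that direct product sits in $\Lambda\bowtie G$, with finite index in both the group and the degrees. This is what we mean by commensurability.

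A triple $(\mu,g,\nu)$ is \emph{cycline} if $\mu g=\nu$ on $\Lambda^\infty$, and $\Per_{G,\Lambda}$ is the set of the corresponding differences $d(\mu)-d(\nu)$. KMS states are always taken for the preferred dynamics at inverse temperature $1$.

\begin{thm}[{\cite[Sections 4 and 6]{LY}}]\label{T:LY}
Suppose that $G$ is countable and amenable, the action is pseudo free, and every $g\in G$ has finitely many restrictions. Then $\Per_{G,\Lambda}$ is a subgroup of $\bZ^k$, and the KMS simplex of $\cO_{G,\Lambda}$ is affinely isomorphic to the state space of $\mathrm C^*(\Per_{G,\Lambda})$. Moreover, $\cO_{G,\Lambda}$ is simple if and only if $\Per_{G,\Lambda}=\{0\}$.
\end{thm}

\subsection{Automorphisms of totally disconnected groups}
Let $H$ be a second countable, totally disconnected, locally compact group, and let $\alpha:\bZ^k\to\Aut(H)$ be a homomorphism. Put
\[
\con(b):=\{h\in H:\alpha_{jb}(h)\to1\text{ as }j\to\infty\}.
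\]
This subgroup is normalized by every element whose $\bZ b$-orbit is bounded. For a compact set $C$, we write $h_j\to C$ if $h_j$ eventually lies in each neighbourhood of $C$.

\begin{thm}[{\cite[Lemma 2.6 and Sections 5--6]{W04}}]\label{T:W}
There is a compact open subgroup $V$ of $H$ with the following properties.
\begin{enumerate}
\item If $v\in V$ has a bounded $\bZ b$-orbit, then this orbit lies in $V$.
\item $V=V_0V_1\cdots V_l$ for compact subgroups $V_j$, where $V_0$ is $\alpha$-invariant, and for $j\ge1$ there is a surjective homomorphism $\chi_j:\bZ^k\to\bZ$ such that $\alpha_a(V_j)\subseteq V_j$ whenever $\chi_j(a)\ge0$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite{BW}; see also \cite[Section 1.2]{W25}}]\label{T:BW}
Let $b\in\bZ^k$.
\begin{enumerate}
\item If $C$ is a compact $\alpha$-invariant subgroup and $\alpha_{jb}(h)\to C$ as $j\to\infty$, then $h\in\con(b)C$.
\item The elements of $\ol{\con(b)}$ with bounded $\bZ b$-orbit form a compact group.
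\end{enumerate}
\end{thm}

\subsection{Commuting toral endomorphisms}
The following is due to Furstenberg \cite{Fur} for the circle, and to Berend \cite{Ber} in general.

\begin{thm}\label{T:Berend}
Let $\Sigma$ be a commutative semigroup of endomorphisms of a torus. Suppose that it contains an expanding element, two multiplicatively independent elements, and an element all of whose powers have irreducible characteristic polynomial. Then every proper closed set $Y$ with $\Sigma Y\subseteq Y$ is finite.
\end{thm}

\section{A Splitting Theorem for Totally Disconnected Groups}\label{S:split}

Let $H$ and $\alpha$ be as above. In this section we assume that there is a compact open subgroup $U$ such that the groups $U^j:=\alpha_{j\one}(U)$, $j\in\bZ$, decrease with $j$, their union is $H$, and their intersection $C$ is $\alpha$-invariant. Our goal is Theorem \ref{T:split}, which decomposes certain subgroups of $C$ as direct products.

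The $U^j$ form a base of neighbourhoods of $C$, and every bounded set lies in one of them. So $h\in C$ as soon as $\{\alpha_{-j\one}(h):j\ge0\}$ is bounded.

Let $\Xi$ be the set of surjective homomorphisms $\chi:\bZ^k\to\bZ$ with $\chi(\one)>0$. Distinct elements of $\Xi$ are linearly independent. Every nonempty finite set $\Psi\subseteq\Xi$ has an \emph{extreme} element $\chi$, meaning that some $b\in\ker\chi$ has $\psi(b)>0$ for all other $\psi\in\Psi$. Indeed, take a vertex of the convex hull of the points $\psi/\psi(\one)$. For $\chi\in\Xi$ put
\[
L_\chi:=\{h\in H:\{\alpha_b(h):b\in\ker\chi\}\text{ is bounded}\},\qquad W_\chi^j:=\bigcap_{b\in\ker\chi}\alpha_b(U^j).
\]
The compact groups $W^j_\chi$ are $\ker\chi$-invariant, with union $L_\chi$ and intersection $C$.

\begin{lem}\label{L:L}
Let $\chi\in\Xi$.
\begin{enumerate}
\item $L_\chi$ is closed, and each $W_\chi^j$ is open in $L_\chi$.
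\item $\alpha_a(h)\to C$ as $\chi(a)\to\infty$, uniformly for $h$ in bounded subsets of $L_\chi$.
\item If $h\in L_\chi$, $b\in\ker\chi$ and $\alpha_{jb}(h)\to C$, then $h\in C$. In particular, $L_\chi\cap L_\psi=C$ for $\psi\ne\chi$.
\item $H$ is generated by finitely many of the groups $L_\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Theorem \ref{T:W}(i), $V\cap L_\chi=\bigcap_{b\in\ker\chi}\alpha_b(V)$. So $L_\chi$ is locally closed, hence closed. The compact $\ker\chi$-invariant group $V\cap L_\chi$ lies in some $W^j_\chi$, which is therefore open in $L_\chi$. The others are its images under powers of $\alpha_\one$.

(ii) A bounded subset of $L_\chi$ lies in some $W^i_\chi$. Write $a=b+j\one+a'$, where $b\in\ker\chi$ and $a'$ belongs to a fixed finite set. Then $\alpha_a(W^i_\chi)=\alpha_{a'}(W_\chi^{i+j})$, and $j\to\infty$ as $\chi(a)\to\infty$.

(iii) By (i), the orbit of $h$ enters each $W^i_\chi$. So $h$ lies in all of them. For the last claim, choose $b\in\ker\chi$ with $\psi(b)>0$ and use (ii).

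(iv) In Theorem \ref{T:W}(ii), we have $V_0\subseteq C$, and $V_j\subseteq C$ if $\chi_j(\one)\le0$. Otherwise $V_j\subseteq L_{\chi_j}$. So finitely many $L_\psi$ generate an open invariant subgroup containing $C$. It contains one $U^j$, and hence all.
\end{proof}

\begin{lem}\label{L:T}
Let $T_\chi$ be generated by the groups $\con(b)$, $b\in\ker\chi$. Then $H=T_\chi L_\chi$ and $T_\chi\subseteq\langle L_\psi:\psi\neq\chi\rangle$.
\end{lem}

\begin{proof}
Since $L_\chi$ normalizes $T_\chi$, the set $T_\chi L_\chi$ is a group. If $\psi\ne\chi$, choose $b\in\ker\chi$ with $\psi(b)>0$. Lemma \ref{L:L}(ii) and Theorem \ref{T:BW}(i) give $L_\psi\subseteq\con(b)C$. Hence $H=T_\chi L_\chi$.

Now let $b\in\ker\chi$. The closed invariant subgroup $H':=\ol{\con(b)}\,C$ satisfies the assumptions of this section, with the same $C$. The compact group in Theorem \ref{T:BW}(ii) is $\alpha$-invariant, so it lies in $C$. Thus $H'\cap L_\chi=C$. Applying Lemma \ref{L:L}(iv) to $H'$ proves the second claim.
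\end{proof}

For the rest of this section, \emph{assume that $C$ has trivial core in $H$}. Fix a nonempty finite set $\Phi\subseteq\Xi$ with $H=\langle L_\chi:\chi\in\Phi\rangle$. For $\chi\in\Xi$, let $M_\chi$ be the core of $C$ in $L_\chi$, and let $Q_\chi$ be the core of $L_\chi$ in $H$. Both are closed and $\alpha$-invariant.

\begin{lem}\label{L:M}
Let $\chi,\psi\in\Xi$.
\begin{enumerate}
\item The $\ker\chi$-invariant open subgroups of $C/M_\chi$ form a base of neighbourhoods of the identity.
\item $L_\psi$ normalizes $M_\psi\cap M_\chi$.
\item $\bigcap_{\chi\in\Phi}M_\chi=\{1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $j\ge0$, the core of $W_\chi^j$ in $W_\chi^{-j}$ is $\ker\chi$-invariant and open in $L_\chi$. These cores decrease to $M_\chi$.

(ii) Assume $\psi\ne\chi$. Let $h\in L_\psi$ and $x\in M_\psi\cap M_\chi$. Then $y:=hxh^{-1}$ lies in $M_\psi\subseteq C$. Choose $b\in\ker\chi$ with $\psi(b)>0$. Along a subsequence, $\alpha_{jb}(h)$ converges to a point of $C$ and $\alpha_{jb}(x)$ to a point of $M_\chi$. So $\alpha_{jb}(y)$ accumulates at a point of $M_\chi$. By (i), $y\in M_\chi$.

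(iii) By (ii), this subgroup of $C$ is normal in $H$.
\end{proof}

\begin{prop}\label{P:Q}
Let $\chi\in\Xi$, and let $Z_\chi$ be the centralizer of $Q_\chi$ in $H$.
\begin{enumerate}
\item $Q_\chi\cap C=\bigcap_{\psi\in\Xi\setminus\{\chi\}}M_\psi$, and $Q_\chi\cap M_\chi=\{1\}$.
\item $H=Z_\chi L_\chi$, and $U\subseteq Z_\chi W^j_\chi$ for some $j$.
\item Multiplication $\prod_{\psi\in\Phi}Q_\psi\to H$ is an injective proper homomorphism. If a product lies in $C$, then so does each of its factors.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Denote the intersection on the right by $E$. For $\psi\ne\chi$, the group $Q_\chi\cap C=Q_\chi\cap L_\psi$ is normal in $L_\psi$. So $Q_\chi\cap C\subseteq E$. Conversely, $T_\chi$ normalizes $E$ by Lemmas \ref{L:T} and \ref{L:M}(ii). As $H=T_\chi L_\chi$, every conjugate of $E$ is a conjugate by an element of $L_\chi$, and so lies in $L_\chi$. Hence $E\subseteq Q_\chi$. The last claim follows from Lemma \ref{L:M}(iii).

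(ii) Let $b\in\ker\chi$. The group $\con(b)\cap L_\chi$ is normal in $L_\chi$ and lies in $C$ by Lemma \ref{L:L}(iii). So it lies in $M_\chi$. Therefore
\[
[\con(b),Q_\chi]\subseteq\con(b)\cap Q_\chi\subseteq M_\chi\cap Q_\chi=\{1\}.
\]
Thus $T_\chi\subseteq Z_\chi$, and $H$ is the nested union of the closed subgroups $Z_\chi W_\chi^j$. One of them is open by Baire's theorem, so one of them contains $U$.

(iii) For $\psi\ne\psi'$, the normal subgroup $Q_\psi\cap Q_{\psi'}$ lies in $C$, so it is trivial. Hence the $Q_\psi$ commute. Suppose that $\prod_{\psi\in\Psi}h_\psi\in C$, where $h_\psi\in Q_\psi$. Take an extreme $\chi\in\Psi$, with corresponding $b$. Then $\alpha_{jb}(h_\psi)\to C$ for $\psi\neq\chi$, and hence also for $\psi=\chi$. So $h_\chi\in C$, and by induction all factors lie in $C$. In particular, each $Q_\psi$ meets the product of the others in a normal subgroup of $H$ contained in $C$. This proves injectivity.

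For properness it suffices, by invariance, to find $i$ such that all factors lie in $U$ whenever the product lies in $U^i$. Suppose that there is a counterexample for every $i$. After applying a positive power of $\alpha_\one$ to it, all factors lie in $U$, some factor lies outside $U^1$, and the product still lies in $U^i$. A limit point as $i\to\infty$ has its product in $C$ and a factor outside $U^1$, which is impossible.
\end{proof}

\begin{thm}\label{T:split}
Let $K$ be a closed $\alpha$-invariant subgroup of $C$ in which $K\cap\con(-\one)$ is dense. Then $K$ is the direct product of the groups $K\cap Q_\chi$, $\chi\in\Phi$.
\end{thm}

\begin{proof}
Let $K_\chi$ be the image of $K$ in $C/M_\chi$. By Lemma \ref{L:M}(iii), $K$ embeds in $\prod_{\chi\in\Phi} K_\chi$. By Proposition \ref{P:Q}(i), $K\cap Q_\chi$ has trivial image in every factor except $K_\chi$. So it is enough to show that it maps onto $K_\chi$.

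First, if $\chi(b)\ne0$, then $K_\chi$ has no proper open $\alpha_b$-invariant subgroup. To see this, assume $\chi(b)<0$ and write $\chi(\one)b=\chi(b)\one+b'$ with $b'\in\ker\chi$. If $x\in K\cap\con(-\one)$, then $\alpha_{j\chi(\one)b}(x)\to1$ in $K_\chi$ by Lemma \ref{L:M}(i). So the image of $x$ lies in every open $\alpha_b$-invariant subgroup, and such images are dense.

Now let $D\le K$ be closed and $\alpha$-invariant, and suppose that it maps onto $K_\chi$. Given $\psi\ne\chi$, choose $b\in\ker\psi\setminus\ker\chi$. Let $D'$ be the intersection of the open $\alpha_b$-invariant subgroups of $D$. They form a directed family and each maps onto $K_\chi$, so by compactness $D'$ does too. Also $D'$ is $\alpha$-invariant, and $D'\subseteq M_\psi$ by Lemma \ref{L:M}(i).

Start with $D=K$ and repeat this step for each of the countably many $\psi\ne\chi$. The intersection of the resulting chain maps onto $K_\chi$, and lies in $Q_\chi$ by Proposition \ref{P:Q}(i).
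\end{proof}

\section{The Radical of a Self-Replicating Action}

In this section we apply Theorem \ref{T:split} to self-replicating actions. The main results are Theorems \ref{T:radical} and \ref{T:cobham}. We use a setting that also covers commuting self-coverings.

\subsection{Recurrent systems}

\begin{defn}
A \emph{recurrent system} on a group $G$ consists of finite index subgroups $G_p$ and surjective homomorphisms $\varphi_p:G_p\to G$, for $p\in\bN^k$, such that
\[
G_0=G,\qquad \varphi_0=\mathrm{id},\qquad G_{p+q}=\varphi_p^{-1}(G_q),\qquad \varphi_{p+q}=\varphi_q\varphi_p .
\]
We require that $\bigcap_pG_p$ has trivial core and that the \emph{degrees} $\delta_i:=[G:G_{e_i}]$ are at least $2$. A normal subgroup $M$ is \emph{saturated} if $\varphi_p^{-1}(M)=M\cap G_p$ for all $p$. The \emph{radical} $R$ is the intersection of all saturated normal subgroups.
\end{defn}

Note that $[G:G_p]=\delta^p$ and that $R$ is saturated. It is trivial if and only if all $\varphi_p$ are injective.

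A self-replicating action $(G,\Lambda)$ gives such a system, as follows. The infinite paths fixed by the shift $\sigma^\one$ form a nonempty finite set, which each $\sigma^{e_i}$ permutes. So there are $m\ge1$ and $\omega\in\Lambda^\infty$ with $\sigma^{mp}(\omega)=\omega$ for all $p$. The paths $t_p:=\omega(0,mp)$ satisfy $t_pt_q=t_{p+q}$. Let $G_p$ be the stabilizer of $t_p$ and put $\varphi_p(g):=g|_{t_p}$. This is a recurrent system with $\delta_i=n_i^m$. Every path extends to one in the orbit of some $t_p$. Hence an element which acts trivially on a cylinder is conjugate into some $\ker\varphi_p$, and \emph{$R$ is trivial if and only if the action is pseudo free}.

\subsection{The locally compact envelope}
Fix a recurrent system. Let $\ol G$ be the completion of $G$ with respect to the cores of the $G_p$. For an action, it is the closure of $G$ in $\prod_p\operatorname{Sym}(\Lambda^p)$. Since $\varphi_p$ maps the core of $G_{p+q}$ into that of $G_q$, it extends to a continuous surjection $\ol G_p\to\ol G$. The extensions form a recurrent system.

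For $a\in\bZ^k$, let $U_a$ be the profinite group of all families $h=(h(b))_{b\le a}$ in $\ol G$ such that
\[
h(b)\in\ol G_p\quad\text{and}\quad\varphi_p(h(b))=h(b+p)\qquad\text{whenever } b+p\le a.
\]
The map $h\mapsto h(a)$ is onto $\ol G$. Restriction of families identifies $U_{a+p}$ with the open subgroup $\{h\in U_a:h(a)\in\ol G_p\}$. So $H:=\bigcup_aU_a$ is a totally disconnected, locally compact group. Define $\alpha_a(h)(b):=h(b-a)$ and $U:=U_0$, so that $\alpha_a(U)=U_a$ and $C=\bigcap_aU_a$. Let $\pi:U\to\ol G$ be evaluation at $0$.

As $\bigcap_p\ol G_p$ has trivial core in $\ol G$, every $h\in U_a$ satisfies
\begin{equation}\label{E:entry}
h(a)=1\iff u^{-1}hu\in C\ \text{ for all }u\in U_a.
\end{equation}
In particular $C$ has trivial core in $H$, and all of Section \ref{S:split} applies.

The families with entries in $G$ form a subgroup $\widehat G$, which is dense because the $\varphi_p$ are onto. Let $K^0$ consist of those $h\in\widehat G$ having some entry equal to $1$. It is an $\alpha$-invariant subgroup of $C\cap\con(-\one)$. Let $K$ be its closure, and let $\widehat R$ consist of the families with entries in $R$.

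\begin{lem}\label{L:R}
$\widehat R$ is the normal closure of $K^0$ in $\widehat G$.
\end{lem}

\begin{proof}
Call the normal closure $R'$. Since $R$ is saturated, an element of $\widehat G$ with one entry in $R$ has all entries in $R$. So $R'\subseteq\widehat R$. Conversely, put $M:=\pi(R'\cap U)$. Since $R'$ is $\alpha$-invariant and contains $K^0$, an element $h\in\widehat G\cap U_a$ lies in $R'$ if and only if $h(a)\in M$. Comparing $a=0$ with $a=p$ shows that $M$ is saturated. Thus $R\subseteq M$ and $\widehat R\subseteq R'$.
\end{proof}

\subsection{The structure of the radical}

\begin{thm}\label{T:radical}
For every recurrent system there are a finite set $\Psi\subseteq\Xi$ and closed normal subgroups $P_\chi$ of $\ol G$, $\chi\in\Psi$, with the following properties.
\begin{enumerate}
\item The $P_\chi$ generate their direct product, which is an open subgroup of $\ol R$.
\item Each $\chi\in\Psi$ is nonnegative on $\bN^k$, and there are integers $r_\chi\ge2$ and $c$ such that
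\[
[P_\chi:P_\chi\cap\ol G_p]=r_\chi^{\chi(p)},\qquad P_\chi\cap\ol G_p\subseteq\ol G_q\ \text{ whenever }\chi(p)\ge\chi(q)+c.
\]
\item If $R\ne\{1\}$, then $G\cap P_\chi\ne\{1\}$ for some $\chi\in\Psi$.
\end{enumerate}
\end{thm}

Property (ii) is the sense in which $P_\chi$ has rank one. Up to a bounded error, its stabilizers of the paths $t_p$ form a single chain, like the stabilizers along a ray in a tree.

\begin{proof}
Let $S_\chi\subseteq Q_\chi$ be the closed normal subgroup of $H$ generated by $K\cap Q_\chi$. Put
\[
\Psi:=\{\chi\in\Phi:S_\chi\ne\{1\}\},\qquad P_\chi:=\pi(S_\chi\cap U).
\]

(i) By Proposition \ref{P:Q}(iii), $S:=\prod_{\chi\in\Psi}S_\chi$ is closed and is a topological direct product. By Theorem \ref{T:split} and Lemma \ref{L:R}, it is the closure of $\widehat R$. So $\pi(S\cap U)=\ol R$, and $\prod_\chi(S_\chi\cap U)$ has finite index in $S\cap U$. If a product of elements $h_\chi\in S_\chi\cap U$ lies in $\ker\pi$, then so does each $h_\chi$, by \eqref{E:entry} and Proposition \ref{P:Q}(iii). This proves (i).

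(ii) The index equals $[S_\chi\cap U:S_\chi\cap U_p]$, the factor by which $\alpha_{-p}$ scales the Haar measure of $S_\chi$. So it extends to a homomorphism $\bZ^k\to\bQ_{>0}$. This is trivial on $\ker\chi$, which preserves $S_\chi\cap W^0_\chi$. Hence it has the form $r_\chi^{\chi(p)}$ with $r_\chi$ rational. As $r_\chi^{\chi(\one)}$ is an integer, so is $r_\chi$. If $r_\chi=1$, then $S_\chi\cap U$ is $\alpha_\one$-invariant, which forces $S_\chi\subseteq C$ and so $S_\chi=\{1\}$. Thus $r_\chi\ge2$ and $\chi(p)\ge0$. Finally, Lemma \ref{L:L}(ii) gives $\alpha_{p-q}(S_\chi\cap U)\subseteq U$ when $\chi(p-q)$ is large. This is the required inclusion.

(iii) By Lemma \ref{L:R}, $\Psi$ is nonempty. Take an extreme $\chi\in\Psi$, with corresponding $b$. By density, there is $x=\prod_\psi x_\psi\in K^0$ with $x_\psi\in K\cap Q_\psi$ and $x_\chi\neq1$. Some conjugate of $x_\chi$ lies outside $C$. By Proposition \ref{P:Q}(ii), it is $l^{-1}x_\chi l$ for some $l\in L_\chi$. After applying a power of $\alpha_\one$, we may assume that $l\in W^0_\chi$. Then $l\in U_{jb}$ for all $j$, so $x_\chi(jb)\ne1$ by \eqref{E:entry}.

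Choose $a$ with $x(a)=1$. As in (i), $x_\psi(a)=1$ for all $\psi$. Let $\psi\ne\chi$. By Proposition \ref{P:Q}(ii) and Lemma \ref{L:L}(ii), $U_{jb}\subseteq Z_\psi U_a$ for large $j$. Then $x_\psi(jb)=1$ by \eqref{E:entry}. So for large $j$, the entry $x(jb)=x_\chi(jb)$ is a nontrivial element of $G\cap P_\chi$.
\end{proof}

\begin{thm}\label{T:cobham}
Let $(G,\Lambda)$ be self-replicating. Then $n_1,\dots,n_k$ are powers of one integer in each of the following cases:
\begin{enumerate}
\item the action is weakly branch;
\item $G$ is just infinite and the action is not pseudo free.
\end{enumerate}
\end{thm}

\begin{proof}
It suffices to show that $\delta^p$ depends only on $\chi(p)$, for some $\chi\in\Xi$.

(i) For $j\ge1$, take $g\ne1$ supported in a cylinder $\mu\Lambda^\infty$ with $d(\mu)=j\one$. After conjugating $g$, and changing $\mu$ accordingly, we have $g=\pi(x)$ for some $x=\prod_\chi x_\chi\in K^0$. Every infinite path has the form $\pi(u)\omega$ with $u\in U$, and $g$ fixes it if and only if $u^{-1}xu\in C$. By Proposition \ref{P:Q}(iii), each $\pi(x_\chi)$ is supported in $\mu\Lambda^\infty$. Choose $\chi$ with $\pi(x_\chi)\ne1$. The group $\pi(Z_\chi\cap U)$ preserves the support of this element, so it fixes $\mu$. Being normal in $\ol G$, it fixes all of $\Lambda^{j\one}$.

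One $\chi$ occurs for infinitely many $j$. For this $\chi$ we get $\pi(Z_\chi\cap U)=\{1\}$, and so $Z_\chi=\{1\}$ by $\alpha$-invariance. Thus $H=L_\chi$, and $\ker\chi$ preserves the Haar measure of $H$. Since $\delta^p=[U:U_p]$, we are done.

(ii) By Theorem \ref{T:radical}(iii), some $P_\chi$ has finite index in $\ol G$. So $\delta^p/r_\chi^{\chi(p)}$ is bounded above and away from $0$. Being multiplicative in $p$, it equals $1$.
\end{proof}

\section{Affine Models of Contracting Systems}

Call a recurrent system \emph{contracting} if $G$ is finitely generated and, for some word length and every $i$, there are $j\ge1$ and $c$ with
\begin{equation}\label{E:contr}
|\varphi_{je_i}(g)|\le\tfrac12|g|+c\qquad(g\in G_{je_i}).
\end{equation}
The system of a contracting, self-replicating action of a finitely generated group has this property. Indeed, take a finite symmetric generating set containing $\mathcal N\cup\{1\}$. Then choose $j$ so that products of two generators restrict into $\mathcal N$ at all paths of degree $jme_i$.

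\begin{prop}\label{P:contr}
For a contracting recurrent system, $G/R$ is virtually nilpotent, and $\chi(e_i)>0$ for all $\chi\in\Psi$ and all $i$. If $\gcd(\delta_1,\dots,\delta_k)=1$, then $R=\{1\}$.
\end{prop}

\begin{proof}
Let $\beta$ be the growth function of $G/R$, and take $p=je_1$ as in \eqref{E:contr}. Write $g=uh$, with $u$ in a fixed transversal of $G_p$ and $h\in G_p$. As $R$ is saturated, $gR$ is determined by $u$ and $\varphi_p(h)R$. So $\beta(t)\le\delta^p\beta(t/2+c')$ for a constant $c'$. Thus $G/R$ has polynomial growth, and is virtually nilpotent by Gromov's theorem \cite{Gro}.

Fix $i$, and put $B:=\bigcup_p\ker\varphi_p$ and $B_i:=\bigcup_j\ker\varphi_{je_i}$. Each $\varphi_p$ maps $B$ onto $B$ and $B_i$ into $B_i$. On $B/B_i$ the map $\varphi_{e_i}$ is injective, and by \eqref{E:contr} a suitable iterate takes any given finite set into the image of a fixed ball. So $B/B_i$ is finite. The map $\varphi_\one$ is surjective on this finite group and eventually kills each element. Hence $B=B_i$.

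The entries of an element of $K^0$ lie in $B$, so $K^0\subseteq\con(-e_i)$. If $\chi(e_i)=0$, Lemma \ref{L:M}(i) now gives $K\subseteq M_\chi$. Then $K\cap Q_\chi=\{1\}$, that is, $\chi\notin\Psi$.

Finally, suppose that $R\ne\{1\}$, and take $\chi\in\Psi$. Since $P_\chi$ is normal, its orbit size $r_\chi^{\chi(e_i)}$ on $\ol G/\ol G_{e_i}$ divides $\delta_i$. So $r_\chi$ divides every $\delta_i$.
\end{proof}

When $R=\{1\}$, the maps $\iota_p:=\varphi_p^{-1}$ are commuting injective endomorphisms of $G$. An automorphism of a nilpotent Lie group is \emph{expanding} if all eigenvalues of its differential have modulus greater than $1$.

\begin{prop}\label{P:affine}
Suppose that a contracting recurrent system has trivial radical. Then $G$ acts faithfully and properly by affine maps on a simply connected nilpotent Lie group $N$, preserving a Riemannian metric. Its Fitting subgroup $\Gamma$ contains every nilpotent subgroup of finite index, and acts as a lattice of left translations. There is a homomorphism $A:\bZ^k\to\Aut(N)$ such that each $A_{e_i}$ is expanding and
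\[
A_p(\Gamma)\subseteq\Gamma,\qquad|\det A_p|=\delta^p,\qquad A_p\circ g=\iota_p(g)\circ A_p\quad(g\in G).
\]
\end{prop}

\begin{proof}
The largest finite normal subgroup of $G$ contains every finite subgroup whose normalizer has finite index, by Dietzmann's lemma. So each $\iota_p$ maps it into, hence onto, itself. It therefore lies in every $G_p$, and is trivial. Thus $G$ is almost crystallographic \cite{Dek}: the group $\Gamma$ is torsion-free of finite index, and contains every nilpotent subgroup of finite index. The last property gives $\iota_p(\Gamma)=\Gamma\cap G_p$, whence $\Gamma G_p=G$ and $[\Gamma:\iota_p(\Gamma)]=\delta^p$. Let $N$ be the real Malcev completion of $\Gamma$, and let $A_p$ extend $\iota_p|_\Gamma$.

Fix a norm on $N/[N,N]$. There is $c_1$ such that each $v$ in the image of $\Gamma$ has a lift $\gamma$ with $|\gamma|\le c_1\|v\|$, and $\|v\|\le c_1|\gamma|$ for every lift. Let $p=lje_i$ with $j$ as in \eqref{E:contr}. Write such a short lift as $\gamma=u\,\iota_p(\gamma')$, with $u$ in a fixed finite subset of $\Gamma$ and $\gamma'\in\Gamma$. Iterating \eqref{E:contr} gives $\|A_p^{-1}v\|\le c_1^22^{-l}\|v\|+O_p(1)$. By homogeneity, $\|A_p^{-1}\|\le c_1^22^{-l}$ on $N/[N,N]$. So $A_{e_i}$ is expanding on $N/[N,N]$, and hence on $N$.

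Let $G^*:=(N\rtimes G)/\{(\gamma^{-1},\gamma):\gamma\in\Gamma\}$. It contains $G$ and $N$, and $G^*/N=G/\Gamma$. Each $\iota_p$ extends to an automorphism of $G^*$. Let $\tau$ be a positive power of $\iota_{e_1}$ which is trivial on $G^*/N$. Since $\tau$ has no eigenvalue $1$, the map $x\mapsto x^{-1}\tau(x)$ is a bijection of $N$. So every coset of $N$ contains exactly one fixed point of $\tau$. These points form a finite group $F$, invariant under all $\iota_p$, with $G^*=N\rtimes F$. Let $G$ act on $N=G^*/F$. The kernel is finite and normal, so it is trivial. The other assertions follow, using a left-invariant metric which is also $F$-invariant.
\end{proof}

\section{Self-Affine Covers of Nilpotent Groups}

In this section $N$ is a simply connected nilpotent Lie group with a lattice $\Gamma$, which defines a rational structure. We fix $A:\bZ^k\to\Aut(N)$ such that each $A_{e_i}$ is expanding and maps $\Gamma$ into itself. To \emph{pass to a power} is to replace $A_a$ by $A_{la}$ for some $l\ge1$.

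Suppose that the $A_{le_i}$ preserve a nonzero rational subquotient of the Lie algebra. The absolute values of their determinants on it are integers greater than $1$, dividing the numbers $|\det A_{le_i}|$. We say that $A$ has \emph{higher rank} if these $k$ integers are never dependent.

\begin{defn}
A \emph{self-affine cover} is a family of compact sets, called \emph{tiles}, which covers $N$, consists of finitely many orbits under left translation by $\Gamma$, and is such that each $A_p$ maps each tile onto a union of tiles. Tiles may overlap. A union of tiles is called a \emph{patch}.
\end{defn}

Assume that $A$ has higher rank and admits a self-affine cover. Both properties pass to powers, and to quotients by invariant, connected, rational normal subgroups. Let $Y$ be the union of the boundaries of the tiles. As the cover is locally finite, $Y$ is closed and nowhere dense, and contains the boundary of every patch. So $\Gamma Y=Y$ and $A_pY\subseteq Y$. Every unbounded connected set meets $Y$.

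Call a rational point $x$ \emph{periodic} if, after passing to a power, $A_p(x)\in\Gamma x$ for all $p$. There are then maps $s_p\in\Gamma A_p$ with $s_p(xy)=xA_p(y)$, and they send patches to patches.

Let $\Gamma'$ be the set of $x$ such that $x^l\in\Gamma$ for some $l$ coprime to $\det A_\one$. It is a dense subgroup, and its elements are periodic. Indeed, the $l$-th roots of the elements of $\Gamma$ generate a lattice $\Gamma_l$, and $[\Gamma_l:\Gamma]$ divides a power of $l$. Hence $\Gamma_l\cap A_p^{-1}(\Gamma)=\Gamma$, and $A_p$ permutes the finite set $\Gamma\backslash\Gamma_l$.

\begin{lem}\label{L:cone}
Let $x$ be periodic and let $E$ be a patch. After passing to a power, there is a closed $A$-invariant set $\Omega$ such that $x\Omega$ agrees with $E$ near $x$, and agrees with some patch on each bounded set. In particular, $x\,\partial\Omega\subseteq Y$.
\end{lem}

\begin{proof}
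There are finitely many germs of patches at $x$, and the $s_p$ permute them. After passing to a power, they fix the germ of $E$. Since $A_\one$ is expanding, the sets $A_{j\one}(x^{-1}E)=x^{-1}s_{j\one}(E)$, $j\ge0$, all agree near $1$, and are eventually constant on each bounded set. Let $\Omega$ be their limit. It depends only on the germ of $E$, so it is invariant under every $A_p$.
\end{proof}

Given a central one-parameter subgroup $Z=\exp(\bR\xi_0)$, call $x$ a \emph{crossing} if there is a patch $E$ such that, possibly after changing the sign of $\xi_0$,
\[
x\exp(t\xi_0)\in\operatorname{int}E\quad\text{and}\quad x\exp(-t\xi_0)\notin E\qquad\text{for all small }t>0.
\]
Crossings lie in $Y$. Suppose that $A$ acts on $\xi_0$ by positive scalars and that $x$ is a periodic crossing. Then the set $\Omega$ of Lemma \ref{L:cone} satisfies
\begin{equation}\label{E:ray}
\exp(t\xi_0)\in\operatorname{int}\Omega\quad\text{and}\quad\exp(-t\xi_0)\notin\Omega\qquad\text{for all }t>0.
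\end{equation}

\begin{lem}\label{L:cross}
Let $Z\neq\{1\}$ be an invariant, connected, rational central subgroup which is irreducible over $\bQ$ for every power of $A$. Then $\dim Z=1$. There is a crossing $x$ such that $xZ\cap Y$ is discrete and all points of $x\Gamma'$ are periodic.
\end{lem}

\begin{proof}
Choose $x_0\in\Gamma'\setminus Y$. After passing to a power, $\{z\in Z:x_0z\in Y\}$ projects to a proper closed subset $Y_0$ of the torus $Z/(Z\cap\Gamma)$, with $A_pY_0\subseteq Y_0$.

By irreducibility, the maps $A_a|_Z$ generate a number field of degree $\dim Z$. For each of its finitely many proper subfields, consider those $a$ for which a positive power of $A_a|_Z$ lies in the subfield. They form a subgroup of rank less than $k$. Choose $p\in\bN^k$ outside all these subgroups. Then all powers of $A_p|_Z$ have irreducible characteristic polynomial. As $A$ has higher rank, Theorem \ref{T:Berend} applies, and $Y_0$ is finite. Its points are eventually periodic, hence rational. If $\dim Z\ge2$, some line in $x_0Z$ would miss $Y$. So $\dim Z=1$.

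The point $x_0$ is interior to a tile, and the line $x_0Z$ meets the boundary of this tile in a finite set. So it contains a crossing $x_0z$. The points $x_0A_{j\one}(z)$ are crossings too. For large $j$, the class of $z':=A_{j\one}(z)$ lies in $\bigcap_iA_{i\one}Y_0$, which every $A_p$ permutes. So $z'$ is periodic. Since it is also central, $x:=x_0z'$ has the required properties.
\end{proof}

\begin{thm}\label{T:tile}
If $A$ has higher rank and admits a self-affine cover, then $N$ is abelian, and a power of $A$ is diagonal with positive entries in some rational basis.
\end{thm}

\begin{proof}
Take a longest refinement of the lower central series by connected rational subgroups invariant under some power of $A$. Apply Lemma \ref{L:cross} in the quotients by its terms. It shows that all factors of the series are one-dimensional. So, after passing to a power, $A$ is triangular over $\bQ$, and its diagonal entries are characters $\bZ^k\to\bQ_{>0}$. By higher rank, each has non-cyclic, hence dense, image in $\bR_{>0}$. We will use that the image of $\bZ^k$ under two linearly independent real functionals meets every sufficiently large disc in $\bR^2$.

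\smallskip
\emph{Step 1: $A$ is diagonalizable on $N/[N,N]$.}
Suppose not. Then in a suitable abelian quotient there are independent rational vectors $\xi_0,\xi_1$ with
\[
A_a\xi_0=\lambda(a)\xi_0,\qquad A_a\xi_1=\lambda(a)\big(\xi_1+c(a)\xi_0\big),
\]
where $c:\bZ^k\to\bQ$ is a nonzero homomorphism. Work in this quotient. Lemmas \ref{L:cross} and \ref{L:cone} give an invariant set $\Omega$ satisfying \eqref{E:ray}. The functionals $\log\lambda$ and $c$ are independent, because only the second has cyclic image. For either sign, choose $a_j$ with $(\log\lambda(a_j),c(a_j))$ at bounded distance from $(-\log j,\pm j)$. Then $A_{a_j}\xi_1$ accumulates at $\pm t\xi_0$ for some $t>0$. By \eqref{E:ray}, $\exp\xi_1$ lies both inside and outside $\Omega$, a contradiction.

\smallskip
\emph{Step 2: $N$ is abelian.}
Suppose not. Passing to a quotient, we may assume that $Z:=[N,N]$ is central and one-dimensional. Let $\lambda$ be its character. By Step 1, two rational eigenvectors in $N/Z$ have nonzero bracket. Their characters satisfy $\kappa_1\kappa_2=\lambda$, so $1<\kappa_i(\one)<\lambda(\one)$. They therefore lift to rational eigenvectors $\xi_1,\xi_2$, which we scale so that $\exp\xi_i\in\Gamma$. Put $\xi_0:=[\xi_1,\xi_2]$.

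We claim that if $y$ is a periodic crossing and $yZ\not\subseteq Y$, then $y\exp(s\xi_i)$ is a crossing for all $s\in\bR$ and $i=1,2$. Let $\Omega$ be the invariant set at $y$. Use coordinates $(s,t)\mapsto\exp(s\xi_i+t\xi_0)$ on the abelian subgroup spanned by $\xi_i$ and $\xi_0$. Suppose that $(s,t)\in\partial\Omega$ with $t\ne0$. By \eqref{E:ray}, $s\neq0$.

If $\log\kappa_i$ and $\log\lambda$ are independent, then the orbit of $(s,t)$ accumulates at a point $(0,t')$ with $t'\ne0$. This contradicts \eqref{E:ray}. Otherwise $\lambda=\kappa_i^\theta$ with $\theta>1$. As $\kappa_i$ has dense image, $\partial\Omega$ contains the curve $(us,u^\theta t)$, $u>0$. The trace of $y^{-1}Y$ on our plane contains this curve. It is closed, and since $y$ is rational it is invariant under $l\bZ^2$ for some $l\geq 1$. The slope of the curve tends to infinity in absolute value, so its closure modulo $l\bZ^2$ contains the line $s=0$. This gives $yZ\subseteq Y$, again a contradiction.

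So the half-planes $t>0$ and $t<0$ miss $\partial\Omega$. By \eqref{E:ray}, one lies in the interior of $\Omega$ and the other in its complement. The claim follows, because $y\Omega$ agrees locally with patches.

Now take $x$ from Lemma \ref{L:cross}. The condition $yZ\not\subseteq Y$ holds for all $y$ near $x$. Let $s=1/l$, with $l$ large and coprime to $\det A_\one$. Then $\exp(s\xi_i)\in\Gamma'$, so we can apply the claim four times. It shows that
\[
x\exp(s\xi_1)\exp(s\xi_2)\exp(-s\xi_1)\exp(-s\xi_2)=x\exp(s^2\xi_0)
\]
lies in $Y$. As $s$ can be arbitrarily small, this contradicts the discreteness of $xZ\cap Y$.
\end{proof}

\section{Rigidity of Contracting Actions}

\subsection{The main theorem}

\begin{thm}\label{T:main}
Let $(G,\Lambda)$ be a faithful, self-replicating, contracting action of a finitely generated group on a single-vertex $k$-graph. Suppose that either
\begin{enumerate}
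\item $\gcd(n_1,\dots,n_k)=1$; or
\item $G$ is just infinite, and $n_1,\dots,n_k$ are not all powers of one integer.
\end{enumerate}
Then $G$ is virtually abelian, and the action is pseudo free and odometric.
\end{thm}

\begin{proof}
The radical is trivial, by Proposition \ref{P:contr} in case (i) and by Theorem \ref{T:cobham} in case (ii). Let $N$, $\Gamma$ and $A$ be as in Proposition \ref{P:affine}.

We first check that $A$ has higher rank. In case (i), the determinants on a subquotient divide powers of the respective $n_i$, so they have no common prime factor. In case (ii), the centre of $\Gamma$ has finite index, so $\Gamma$ is abelian, and $\Gamma\otimes\bQ$ is an irreducible $G/\Gamma$-module. Given a subquotient, pass to a power of $A$ which preserves it and commutes with $G/\Gamma$. By Schur's lemma this power generates a field. Its determinants on the subquotient, and on the whole space, are positive powers of the field norm. The latter are not dependent, so neither are the former.

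Next we construct a self-affine cover. On $\Lambda^\infty$ we have $t_pg=\iota_p(g)t_p$. For $\mu\in\Lambda^{mp}$ there is $g_\mu\in G$ with $\mu=g_\mu t_p$, by self-replication. By pseudo freeness, $g$ is determined by $gt_p$. So the assignment $gt_p\mapsto gA_p$ is well defined in each degree, and is multiplicative. Therefore the sets $D_p:=\{g_\mu A_p:\mu\in\Lambda^{mp}\}$ satisfy
\[
D_pD_q=D_{p+q},\qquad GA_p=D_pG.
\]
The operators $B\mapsto\bigcup_{s\in D_p}s^{-1}(B)$ on nonempty compact subsets of $N$ commute. For large $j$, the one with $p=je_1$ is a strict contraction in the Hausdorff metric. Its unique fixed point $T$ is then fixed by all of them. Hence
\[
A_p(gT)=\bigcup_{\mu\in\Lambda^{mp}}\iota_p(g)g_\mu^{-1}T,\qquad A_p^{-1}(GT)=GD_p^{-1}T=GT.
\]
For $x\in T$, the closed set $GT$ thus contains $\bigcup_pA_p^{-1}(\Gamma x)$, which is dense. So $\{gT:g\in G\}$ is a self-affine cover.

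By Theorem \ref{T:tile}, $N=\bR^s$, and for some $l$ the maps $A_{le_i}$ are diagonal in a basis that we may choose inside $\Gamma$. Their entries $n_{ij}$ are rational algebraic integers greater than $1$, and $\prod_jn_{ij}=n_i^{ml}$. The group generated by this basis and the paths $t_{le_i}$ satisfy Definition \ref{D:odo}.
\end{proof}

\subsection{Two applications}

The first is an explicit form of the theorem of Li and Yang. Neither amenability nor pseudo freeness has to be assumed.

\begin{cor}\label{C:KMS}
In the setting of Theorem \ref{T:main}, let $r$ be the rank of the subgroup of $(\bQ_{>0})^s$ generated by the $k$ vectors $(n_{i1},\dots,n_{is})$. Then $\Per_{G,\Lambda}\cong\bZ^{k-r}$, and the KMS simplex of $\cO_{G,\Lambda}$ is affinely isomorphic to the simplex of probability measures on $\bT^{k-r}$. If $k=2$, then $\cO_{G,\Lambda}$ is simple and has a unique KMS state.
\end{cor}

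\begin{proof}
Theorem \ref{T:LY} applies, and $\ker A$ has rank $k-r$. If $A_p=A_q$, then $\iota_p=\iota_q$. So $t_pg\omega=\iota_p(g)\omega=t_qg\omega$ for all $g$. As $G\omega$ is dense, $(t_p,1,t_q)$ is cycline. Thus $m\ker A\subseteq\Per_{G,\Lambda}$.

Conversely, let $ma\in\Per_{G,\Lambda}$. Prefix a common path to a cycline triple representing $ma$, so that the two degrees are $mp$ and $mq$. By self-replication, $t_p=ht_q$ on $\Lambda^\infty$ for some $h\in G$. Then $\iota_p(g)$ and $h\iota_q(g)h^{-1}$ agree on $t_p\Lambda^\infty$, so they are equal by pseudo freeness. Hence $A_a$ acts on the abelian group $\Gamma$ as conjugation by $h$, and has finite order. So $\Per_{G,\Lambda}$ and $\ker A$ have the same rank. Finally $r\ge2$, because the $n_i$ are not dependent.
\end{proof}

The second application is topological. A covering map $f$ of a compact metrizable space onto itself is \emph{expanding} if, for some compatible metric $\rho$ and some $\lambda>1$, we have $\rho(fx,fy)\ge\lambda\rho(x,y)$ whenever $\rho(x,y)$ is small enough. The metric may depend on $f$.

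\begin{thm}\label{T:expanding}
Let $X$ be a compact, connected, locally connected metrizable space. Let $f_1,\dots,f_k$ be commuting expanding self-coverings of $X$, with degrees $n_i\ge2$ and $\gcd(n_1,\dots,n_k)=1$. Then $X$ is homeomorphic to an infra-nilmanifold $G\backslash N$, in such a way that every $f_i$ is induced by an affine map of $N$.
\end{thm}

\begin{proof}
Write $f^p=f_1^{p_1}\cdots f_k^{p_k}$. Some iterate of $f_1$ has a nonempty finite set of fixed points, and every $f_i$ maps this set into itself. So there are $m\geq 1$ and a point $x_0$ fixed by all $f^{mp}$. Let $\Pi:=\pi_1(X,x_0)$, and let $J$ be the core of $\bigcap_pf^{mp}_*\Pi$. The maps $(f_*^{mp})^{-1}$ send $J$ into $J$. They induce a recurrent system on $G:=\Pi/J$, with degrees $n_i^m$.

Under the iterates of one $f_i$, the lifts of a sufficiently small path remain uniformly small, and the lifts of a sufficiently small loop are loops. Applying this for each $i$ in turn, we find $\varepsilon>0$ such that loops of diameter less than $\varepsilon$ lift to loops under every $f^p$. So $J$ contains all conjugates of such loops. By \cite[Section 2.5]{Spa}, there is a connected covering $\widetilde X\to X$ with group $J$. Its deck group $G$ acts freely, properly and cocompactly. Decreasing $\varepsilon$, we obtain a finite set $\Sigma\subseteq G$ such that a loop made of $l$ paths of diameter less than $\varepsilon$ represents an element of $\Sigma^l$. So $\Sigma$ generates $G$. Fix loops representing its elements. For large $j$, all their lifts under $f_i^{mj}$ have diameter less than $\varepsilon/2$. Grouping these lifts in pairs proves \eqref{E:contr}.

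By Proposition \ref{P:contr}, $R=\{1\}$. So $G$ acts on a group $N$ as in Proposition \ref{P:affine}, and $f^{mp}_*J=J$. Take $p=je_1$ with $j$ so large that $A_p^{-1}$ is a strict contraction, and abbreviate $A=A_p$, $\iota=\iota_p$. Then $f^{mp}$ lifts to a homeomorphism $\tilde f$ of $\widetilde X$ with $\tilde fg=\iota(g)\tilde f$. Let $\rho$ be a metric expanded by $f_1$. Define a distance on $\widetilde X$ as the infimum of the $\rho$-lengths of the projections of finite chains, in which consecutive points are joined by lifts of paths of diameter less than $\varepsilon/2$. For small $\varepsilon$ this is a proper $G$-invariant metric, locally isometric to $\rho$, and $\tilde f^{-1}$ is a strict contraction.

We now follow Shub's argument \cite{Shub}. Choose a compact set $B$ with $GB=\widetilde X$. For each $x\in\widetilde X$, choose $g$ with $x\in gB$ and put $h_0(x):=g(1)\in N$. The maps $g^{-1}h_0g$ are at uniformly bounded distance from $h_0$, and $A^{-1}h_0\tilde f$ is at bounded distance from $h_0$. So the maps $A^{-l}h_0\tilde f^l$ converge uniformly to a $G$-equivariant map $h$ with $h\tilde f=Ah$. It sends sets of diameter at most $1$ to sets of uniformly bounded diameter, and $h=A^{-l}h\tilde f^l$ for all $l$. Hence $h$ is continuous. The same construction gives a map $N\to\widetilde X$. Each composite has bounded displacement and commutes with $\tilde f$ or $A$, so it is the identity. Thus $G$ acts freely on $N$, and we may identify $X$ with $G\backslash N$.

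Finally, lift $f_i$ to a homeomorphism $u$ of $N$. Conjugation by $u$ maps $\Gamma$ into $\Gamma$, and extends to an automorphism $\vartheta$ of $N$. So $w(x):=\vartheta(x)^{-1}u(x)$ is $\Gamma$-invariant, and hence bounded. We have $uA=gAu$ for some $g\in G$. Write $gA(y)=cA'(y)$ with $c\in N$ and $A'\in\Aut(N)$. Comparing the two conjugation actions on $\Gamma$ gives $\vartheta(Ax)=cA'(\vartheta x)c^{-1}$. Substituting this into $uA=gAu$ yields $w(Ax)=gA(w(x))$. So the expanding map $gA$ sends the bounded set $w(N)$ into itself. Therefore $w$ is constant, and $u$ is affine.
\end{proof}

\section{Examples}\label{S:eg}

For a prime $\ell$, let $B_\ell$ be the Grigorchuk group if $\ell=2$, and the Gupta--Sidki $\ell$-group otherwise. It is a finitely generated, just infinite torsion group. Its action on words in $\ell$ letters is contracting, self-replicating and weakly branch \cite{Nek}. Given a homomorphism $\chi:\bN^k\to\bN$, let $\Lambda_{\ell,\chi}$ be the $k$-graph whose paths of degree $p$ are the words of length $\chi(p)$. The group $B_\ell$ acts on it.

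\subsection{Degrees with a common factor}
Let $\chi(p)=p_1+\dots+p_k$. The action $(B_\ell,\Lambda_{\ell,\chi})$ shows that the dependent case of Theorem \ref{T:cobham} occurs, and that it must be excluded in Theorem \ref{T:main}(ii).

More generally, suppose that $\ell$ is a proper divisor of every $n_i$. Form the direct product of this action and the product of odometers with parameters $n_i/\ell$. It is contracting and self-replicating, it has $n_i$ edges of colour $i$, and it is not odometric. So the condition in Theorem \ref{T:main}(i) cannot be weakened to multiplicative independence.

The same holds for Theorem \ref{T:expanding}. Let $X$ be the product of the Julia set of $z^2-1$ and the circle. The maps $(z^2-1,w^2)$ and $(z^2-1,w^3)$ are commuting expanding coverings of $X$, with degrees $4$ and $6$.

\subsection{The role of contraction}
The group $\bZ^2\rtimes\mathrm{SL}_2(\bZ)$ acts, by composition of affine maps, on the direct square of the $2$-graph of the product of odometers with parameters $(2,3)$. Here $(n_1,n_2)=(4,9)$. The action is self-replicating and pseudo free, and every element has finitely many restrictions. So contraction cannot be replaced by the finite-state condition of \cite{LY}.

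Nor is it enough to contract along the diagonal of $\bN^k$. Let $\chi_1,\chi_2$ be the coordinate functions on $\bN^2$. The action of $B_2\times B_3$ on the direct product of $\Lambda_{2,\chi_1}$ and $\Lambda_{3,\chi_2}$ contracts along the diagonal and has $(n_1,n_2)=(2,3)$. In this example Theorem \ref{T:radical} produces two factors, with $\Psi=\{\chi_1,\chi_2\}$.

\end{document}
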